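\documentclass[11pt,a4paper]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}
\setlist{itemsep=.2ex}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator\GL{GL}
\DeclareMathOperator\U{U}
\DeclareMathOperator\Z{Z}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Char{char}
\DeclareMathOperator\diag{diag}

\newcommand{\mP}{\mathcal{P}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mG}{\mathcal{G}}

\title{Modules over Matsuo algebras and the braid relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the correspondence, due to De Medts and Van Couwenberghe, between modules over Matsuo algebras and representations of $3$-transposition groups. In the absence of $1$-eigenvectors, an affine substitution turns the module axioms into the defining relations of the group. The theorems on $1$-eigenvectors follow by applying the braid relation to a single vector. This also determines all homomorphisms out of the regular module, and we answer a question left open in the original work.
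\end{abstract}

\section{Introduction}

In 1996, Masahiko Miyamoto attached involutions to certain idempotents of Griess algebras \cite{Miy96}. His construction depends only on a grading of the fusion rule, so it carries over to the \emph{axial algebras} of Jonathan Hall, Felix Rehren and Sergey Shpectorov. For \emph{Matsuo algebras}, it produces $3$-transposition groups \cite{HRS15}.

Tom De Medts and Michiel Van Couwenberghe extended this construction to \emph{modules} \cite{DMVC}. Their main result relates the modules over an axial algebra $A$ to the representations of a group $\U(A,\Omega)$ given by generators and relations. A related group was later studied for decomposition algebras \cite{DPSV20}, but we know of no other proof of the result on modules. It has three parts, and we prove each of them in its original generality.

\medskip

First, every module affords a representation of $\U(A,\Omega)$; see Theorem~\ref{thm:rep}. Here we keep the idea of \cite[Lemma~3.10]{DMVC}, which is credited there to Rehren \cite{Reh15}. Writing it in terms of operators removes the case distinctions. More importantly, it shows that the main step is reversible.

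Second, over a Matsuo algebra, the modules without $1$-eigenvectors correspond bijectively to the representations of this group. The original proof constructs a module, proves a second equivariance lemma, checks the fusion rule case by case, and then shows that the construction is bijective. We observe that the substitution $s = 1 - \frac{2}{\alpha} r$ transforms the module axioms into the presentation of the group, which does all of this at once; see Theorem~\ref{thm:corr}.

Third, averaged $1$-eigenvectors generate quotients of the regular module. This is the longest part of \cite{DMVC}: it uses a six-part lemma on the averaged vectors and an elimination among five linear relations. We instead consider the vector $v = f(x)\cdot y - f(xy)$, which measures the failure of an equivariant map $f$ to be a homomorphism. The involution of $x$ negates $v$ and the involution of $y$ fixes it, so the braid relation forces $v=0$. This is a form of the classical trick, familiar from the uniqueness of the Levi-Civita connection, that a tensor symmetric in one pair of indices and skew in an overlapping pair is zero. The outcome, Theorem~\ref{thm:hom}, is stronger than the original statements, which we recover in Corollary~\ref{cor:average}.

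We use no result of \cite{DMVC}. Our only outside input is the basic description of Matsuo algebras in Proposition~\ref{prop:matsuo}, which the original proof also takes from \cite{HRS15}. For completeness, we include the universal property of $\U(A,\Omega)$ as Theorem~\ref{thm:universal}, and we answer the question of \cite[Remark~5.9]{DMVC} in Example~\ref{ex:zero}. Neither is needed for the three parts above.

\section{Axial algebras}

We fix the terminology, following \cite{DMVC}. Let $R$ be a commutative ring with identity. Groups and endomorphisms act on the right, and $r^g = g^{-1} r g$.

\begin{defn}
\begin{enumerate}[(i)]
\item A \emph{fusion rule} is a set $\Phi \subseteq R$ with a symmetric map $\star \colon \Phi\times\Phi \to 2^\Phi$. We always assume that it is \emph{$\mathbb{Z}/2\mathbb{Z}$-graded}: there is a given partition $\Phi = \Phi_+ \sqcup \Phi_-$ with $\phi\star\psi \subseteq \Phi_{\varepsilon\delta}$ for all $\phi\in\Phi_\varepsilon$ and $\psi\in\Phi_\delta$.
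\item Let $A$ be a commutative $R$-algebra, not assumed to be associative. For $x \in A$, put $A^x_\phi = \{a \in A \mid ax = \phi a\}$ and $A^x_\Lambda = \sum_{\phi\in\Lambda} A^x_\phi$, and write $A^x_\pm$ for $A^x_{\Phi_\pm}$. An idempotent $x$ is an \emph{axis} if $A = \bigoplus_{\phi\in\Phi} A^x_\phi$ and $A^x_\phi A^x_\psi \subseteq A^x_{\phi\star\psi}$ for all $\phi,\psi \in \Phi$. Its \emph{Miyamoto involution} $\tau_x$ is the automorphism of $A$ acting as $\pm1$ on $A^x_\pm$; it may be trivial.
\item An \emph{axial algebra} $(A,\Omega)$ is such an algebra with a generating set $\Omega$ of axes. If $\Omega$ is invariant under $G = \langle \tau_x \mid x\in\Omega\rangle$, then $(A,\Omega)$ is an \emph{axial representation} of $G$.
\end{enumerate}
\end{defn}

\begin{example}
For $\alpha \neq 0,1$, the \emph{Jordan fusion rule} $\Phi(\alpha)$ has $\Phi_+ = \{1,0\}$, $\Phi_- = \{\alpha\}$ and
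\[
1\star1 = \{1\}, \quad 0\star0 = \{0\}, \quad 1\star0 = \emptyset, \quad 1\star\alpha = 0\star\alpha = \{\alpha\}, \quad \alpha\star\alpha = \{1,0\}.
\]
\end{example}

\section{Modules over axial representations}

In this section, $(A,\Omega)$ is an arbitrary axial representation over $R$.

\begin{defn}
\begin{enumerate}[(i)]
\item Let $M$ be an $R$-module with a bilinear action $M\times A\to M$. We write $r_a$ for the operator $m\mapsto m\cdot a$, and we define $M^x_\phi$, $M^x_\Lambda$ and $M^x_\pm$ from the eigenspaces of $r_x$ as above. Then $M$ is an \emph{$A$-module} if
\[
M = \bigoplus_{\phi\in\Phi} M^x_\phi \qquad\text{and}\qquad M^x_\phi\cdot A^x_\psi \subseteq M^x_{\phi\star\psi}
\]
for all $x\in\Omega$ and $\phi,\psi\in\Phi$. In that case, $\mu_x \in \GL(M)$ is the map acting as $\pm1$ on $M^x_\pm$. The \emph{regular module} is $M=A$; there $\mu_x = \tau_x$.
\item We set
\[
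T = \U(A,\Omega) = \bigl\langle\, t_x \ (x\in\Omega) \bigm| t_x^2 = 1,\ (t_y)^{t_x} = t_{y^{\tau_x}} \ (x,y\in\Omega) \,\bigr\rangle .
\]
\end{enumerate}
\end{defn}

\begin{thm}[{\cite[Theorem 3.9]{DMVC}}]\label{thm:rep}
For every $A$-module $M$, the assignment $t_x\mapsto\mu_x$ extends to a homomorphism $T\to\GL(M)$.
\end{thm}

Both this theorem and its converse for Matsuo algebras come from the next lemma. It is the module version of the standard equivalence between $\mathbb{Z}/2\mathbb{Z}$-gradings and involutions; compare \cite[Section~2.1]{HRS15}.

\begin{lem}\label{lem:block}
Let $M = M_+\oplus M_-$ be an $R$-module with a bilinear action of $A$, let $s$ act as $\pm1$ on $M_\pm$, and let $x\in\Omega$. Consider the conditions
\begin{enumerate}[\rm(a)]
\item $M_\varepsilon\cdot A^x_\delta\subseteq M_{\varepsilon\delta}$ for all signs $\varepsilon,\delta$;
\item $(r_a)^s = r_{a^{\tau_x}}$ for all $a\in A$.
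\end{enumerate}
Then {\rm(a)} implies {\rm(b)}, and the converse holds if $2$ is invertible in $R$.
\end{lem}
\begin{proof}
Write operators as $2\times2$ block matrices. Condition (a) says that $r_a$ is diagonal for $a\in A^x_+$ and off-diagonal for $a\in A^x_-$. Condition (b) says that $(r_a)^s = \pm r_a$ for $a\in A^x_\pm$. Conjugation by $s$ fixes the diagonal blocks and negates the other two, so both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rep}]
Clearly $\mu_x^2=1$. The fusion rule is graded, so $\mu_x$ conjugates $r_y$ to $r_{y^{\tau_x}}$ by Lemma~\ref{lem:block}. Now $\mu_y$ is obtained from $r_y$ by replacing the eigenvalues in $\Phi_\pm$ by $\pm1$, and this operation commutes with conjugation. Hence $\mu_x$ conjugates $\mu_y$ to $\mu_{y^{\tau_x}}$.
\end{proof}

Thus $T$ acts on every module, and in particular on $A$ and on $\Omega$. Condition (b) becomes
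\begin{equation}\label{eq:equiv}
(m\cdot a)^g = m^g\cdot a^g \qquad\text{for all } m\in M,\ a\in A,\ g\in T.
\end{equation}

\section{Fischer spaces and Matsuo algebras}

From now on, $k$ is a field with $\Char(k)\neq2$, and $\alpha\in k\setminus\{0,1\}$.

\begin{defn}
\begin{enumerate}[(i)]
\item Let $\mG=(\mP,\mL)$ be a point-line geometry with three points on each line and at most one line through two distinct points. If $\{x,y,z\}$ is a line, we write $x\sim y$ and $z = x\wedge y$. We call $\mG$ a \emph{Fischer space} if any two distinct intersecting lines generate a dual affine plane of order $2$ or an affine plane of order $3$. The words \emph{connected} and \emph{isolated} refer to the graph $(\mP,\sim)$.
\item The \emph{Matsuo algebra} $M_\alpha(\mG)$ has $k$-basis $\mP$. Its product and its \emph{Frobenius form} are given on this basis by
\[
xy = \begin{cases} x & \text{if } x=y,\\ \frac{\alpha}{2}(x+y-x\wedge y) & \text{if } x\sim y,\\ 0 & \text{otherwise,}\end{cases}
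\qquad
\langle x,y\rangle = \begin{cases} 1 & \text{if } x=y,\\ \frac{\alpha}{2} & \text{if } x\sim y,\\ 0 & \text{otherwise.}\end{cases}
\]
\end{enumerate}
\end{defn}

\begin{prop}[{\cite[Theorems 6.2, 6.4 and 6.5]{HRS15}}]\label{prop:matsuo}
Let $\mG$ be a Fischer space and $A=M_\alpha(\mG)$. Each $x\in\mP$ is a $\Phi(\alpha)$-axis with $A^x_1 = kx$. The map $\tau_x$ interchanges the two other points of each line through $x$ and fixes all remaining points.
\end{prop}

For the rest of the paper, $\mG$ is a Fischer space, possibly infinite, $A = M_\alpha(\mG)$ and $T=\U(A,\mP)$. We write $T_x$ for the stabilizer in $T$ of a point $x$.

\begin{lem}\label{lem:facts}
\begin{enumerate}[\rm(i)]
\item If $x\sim y$, then the braid relation $t_xt_yt_x = t_yt_xt_y$ holds.
\item If $\mG$ is connected, then $T$ is transitive on $\mP$.
\item If $\mG$ has no isolated points, then the $t_x$ are distinct involutions and $T_x = C_T(t_x)$.
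\item The component of $a\in A$ in $A^x_1$ is $\langle a,x\rangle x$.
\end{enumerate}
\end{lem}
\begin{proof}
In (i), both sides equal $t_{x\wedge y}$. This element moves $x$ to $y$, which gives (ii). In (iii), $t_x$ moves some point $y$, and $x = y\wedge y^{t_x}$ for every such $y$. So $t_x$ is non-trivial and determines $x$, and $(t_x)^g = t_{x^g}$ gives $T_x = C_T(t_x)$. For (iv), we may take $a=y\in\mP$. The only case that is not immediate is $y\sim x$, where the decomposition into eigenvectors is
$y = \frac{\alpha}{2}x + \frac12(y+x\wedge y-\alpha x) + \frac12(y-x\wedge y)$.
\end{proof}

A \emph{$3$-transposition group} $(H,D)$ is a group $H$ generated by a normal set $D$ of involutions whose pairwise products have order at most $3$. Its Fischer space has point set $D$, and its lines are the sets $\{c,d,c^d\}$ with $cd$ of order $3$.

\begin{thm}[{\cite[Theorem 4.13]{DMVC}}]\label{thm:universal}
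Suppose that $\mG$ has no isolated points, and let $G=\langle\tau_x\mid x\in\mP\rangle$. Then $(T,\{t_x \mid x \in \mP\})$ is a $3$-transposition group with Fischer space isomorphic to $\mG$. If $\varphi$ is an isomorphism from $\mG$ to the Fischer space of a $3$-transposition group $(H,D)$, then $t_x\mapsto\varphi(x)$ defines an epimorphism $T\to H$, and $H/\Z(H)\cong G\cong T/\Z(T)$.
\end{thm}
\begin{proof}
The $t_x$ are distinct involutions forming a normal generating set. If $x\sim y$, then $t_xt_y$ has order $3$ by the braid relation, and $(t_x)^{t_y} = t_{x\wedge y}$; otherwise $t_x$ and $t_y$ commute. This proves the first claim. Next, the hypothesis on $\varphi$ gives $\varphi(y)^{\varphi(x)} = \varphi(y^{\tau_x})$ for all $x,y \in \mP$. This yields the epimorphism. It also shows that the conjugation action of $H$ on $D\cong\mP$, whose kernel is $\Z(H)$, has image $G$. The same applies to $H=T$.
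\end{proof}

\section{Modules over Matsuo algebras}

We first treat the modules without $1$-eigenvectors. Isolated points are allowed here.

\begin{thm}[{\cite[Theorem 5.1 and Corollary 5.3]{DMVC}}]\label{thm:corr}
Let $V$ be a $k$-vector space. The formula
\[
r_x = \tfrac{\alpha}{2}\bigl(1-\rho(t_x)\bigr) \qquad (x\in\mP)
\]
defines a bijection between the representations $\rho\colon T\to\GL(V)$ and the $A$-module structures on $V$ with $V^x_1=0$ for all $x\in\mP$. Its inverse is given by $\rho(t_x)=\mu_x$. The homomorphisms on both sides are the same, so it induces a bijection on isomorphism classes.
\end{thm}
\begin{proof}
Since $\mP$ is a basis of $A$, a bilinear action of $A$ on $V$ is an arbitrary family of operators $(r_x)_{x\in\mP}$, or equivalently, an arbitrary family of operators $s_x = 1-\frac{2}{\alpha}r_x$. The eigenspaces of $s_x$ for $1$ and $-1$ are $V^x_0$ and $V^x_\alpha$, so
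\[
V = V^x_0\oplus V^x_\alpha \iff s_x^2=1 .
\]
For such a decomposition, the fusion rule at $x$ consists of condition (a) of Lemma~\ref{lem:block} and the condition $V^x_0\cdot A^x_1=0$. The latter is automatic because $A^x_1=kx$. By the lemma, the fusion rule at $x$ is therefore equivalent to $(r_y)^{s_x} = r_{y^{\tau_x}}$ for all $y\in\mP$, that is, to
\[
(s_y)^{s_x} = s_{y^{\tau_x}} \qquad\text{for all } y\in\mP .
\]
So the axioms of a module without $1$-eigenvectors are exactly the defining relations of $T$ for the operators $s_x$, and then $s_x=\mu_x$. Finally, a linear map intertwines the $r_x$ if and only if it intertwines the $s_x$.
\end{proof}

We now turn to the $1$-eigenvectors, which govern the homomorphisms out of the regular module.

\begin{thm}\label{thm:hom}
Let $\mG$ be connected, let $x\in\mP$ and let $M$ be an $A$-module.
\begin{enumerate}[\rm(i)]
\item The map $f\mapsto f(x)$ is an isomorphism from $\Hom_A(A,M)$ onto the space of $T_x$-fixed vectors in $M^x_1$.
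\item The kernel of a non-zero $f\in\Hom_A(A,M)$ lies in the radical of the Frobenius form.
\end{enumerate}
\end{thm}

The essential step is the following lemma.

\begin{lem}\label{lem:braid}
Let $f\colon A\to M$ be a $T$-equivariant linear map with $f(x)\in M^x_1$ for all $x\in\mP$. Then $f$ is a homomorphism of $A$-modules.
\end{lem}
\begin{proof}
The bilinear map $d(a,b) = f(a)\cdot b - f(ab)$ is $T$-equivariant by \eqref{eq:equiv}. Let $x,y\in\mP$; we must show that $v = d(x,y)$ is zero.

We have $d(x,A^x_+)=0$, because $d(x,x)=0$ by assumption and $d(x,A^x_0)=0$ by the rule $1\star0=\emptyset$. We also have $d(A^y_-,y)=0$: if $t_y$ negates $a$, then it negates $f(a)$, so both terms of $d(a,y)$ equal $\alpha f(a)$. Therefore
\[
v+v^{t_x} = d(x,\,y+y^{t_x}) = 0 \qquad\text{and}\qquad v-v^{t_y} = d(x-x^{t_y},\,y) = 0 .
\]
If $x\sim y$, then the braid relation gives
\[
v = v^{t_xt_yt_x} = v^{t_yt_xt_y} = -v .
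\]
Otherwise $t_x$ fixes both $x$ and $y$, so $v = v^{t_x} = -v$. In either case $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hom}]
\begin{enumerate}[(i)]
\item A homomorphism $f$ maps each $A^y_\phi$ into $M^y_\phi$, so it is $T$-equivariant. Hence $f(x)$ is a $T_x$-fixed vector of $M^x_1$, and it determines $f$ because $T$ is transitive on $\mP$. Conversely, given such a vector $w$, the rule $f(x^g)=w^g$ for $g\in T$ defines an equivariant linear map $A\to M$. By \eqref{eq:equiv}, $w^g\cdot x^g = w^g$, so Lemma~\ref{lem:braid} applies.
\item Let $f(a)=0$ and $y\in\mP$. By Lemma~\ref{lem:facts}(iv), the component of $f(a)$ in $M^y_1$ is $\langle a,y\rangle f(y)$. Since $f(y)\neq0$ by (i), we get $\langle a,y\rangle=0$. \qedhere
\end{enumerate}
\end{proof}

The argument for (ii) is a shortened form of the one in \cite[Theorem~5.11]{DMVC}. The original statements on $1$-eigenvectors are the case where the fixed vector is obtained by averaging.

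\begin{cor}[{\cite[Theorems 5.8 and 5.11]{DMVC}}]\label{cor:average}
Let $\mG$ be connected without isolated points, let $M$ be an $A$-module, and let $x\in\mP$ and $m\in M^x_1$. Let $U_x$ be the image of $C_T(t_x)$ in $\GL(M)$, understood to be finite so that $m_x=\sum_{u\in U_x}m^u$ is defined. Put $m_y = (m_x)^g$ whenever $g\in T$ and $(t_x)^g=t_y$.

Then the vectors $m_y$ span a submodule of $M$, and $y\mapsto m_y$ defines a homomorphism from the regular module onto it. This is an isomorphism if $m_x\neq0$ and the Frobenius form is non-degenerate.
\end{cor}
\begin{proof}
We have $C_T(t_x)=T_x$ by Lemma~\ref{lem:facts}(iii), and this group preserves $M^x_1$ by \eqref{eq:equiv}. So $m_x$ is a $T_x$-fixed vector of $M^x_1$, and we can apply Theorem~\ref{thm:hom}.
\end{proof}

In \cite[Remark 5.9]{DMVC}, it is left open whether $m$ can always be chosen with $m_x\neq0$ when $M^x_1\neq0$. It cannot, even over $\mathbb{C}$ and with a non-degenerate Frobenius form. The algebra below is a Jordan algebra \cite{DMR17}, and the module is an instance of the classical Kronecker sum construction for Jordan algebras \cite{Jac68}; our verification does not use these facts.

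\begin{example}\label{ex:zero}
Let $k=\mathbb{C}$ and $\alpha=\frac12$, and let $\omega$ be a primitive cube root of unity. Consider the nine reflections of $V=\mathbb{C}^3$ that interchange $e_i$ with $\omega^l e_j$, for $i<j$ and $l\in\{0,1,2\}$, and fix the third basis vector. They are closed under conjugation by each other, and any two distinct ones have a product of order $3$. Their Fischer space $\mG$ is thus the affine plane of order $3$. The Frobenius form has the invertible Gram matrix $\frac34I+\frac14J$, where $J$ is the all-one matrix.

By Theorems~\ref{thm:universal} and~\ref{thm:corr}, $V$ is an $A$-module with $r_x=\frac14(1-s_x)$, where $s_x$ is the reflection belonging to $x$. Fix $x$, and put $L=V^x_{1/2}$ and $K=V^x_0$, so that $\dim L=1$. For a line $\{x,y,z\}$, the space $L$ lies in the two-dimensional irreducible summand of $V$ under $\langle s_x,s_y\rangle\cong S_3$, on which $s_x+s_y+s_z=0$. Hence $s_y+s_z$ acts as $1$ on $L$, and $y+z-\frac12x$ annihilates $L$. These elements span $A^x_0$, so $L\cdot A^x_0=0$.

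Let $a\in A$ act on $M=V\otimes V$ as $r_a\otimes1+1\otimes r_a$. Then
\[
M^x_1=L\otimes L,\qquad M^x_{1/2}=(L\otimes K)\oplus(K\otimes L),\qquad M^x_0=K\otimes K .
\]
The fusion rule holds, because $A^x_0$ annihilates $L$ and preserves $K$, while $A^x_{1/2}$ maps each of $L$ and $K$ into the other. So $M$ is an $A$-module with $M^x_1\neq0$ and $\mu_x=s_x\otimes s_x$.

The matrices $\diag(\omega,\omega^{-1},1)$ and $\diag(1,\omega^{-1},\omega)$ are products of two of our reflections, so some $c\in T$ acts on $V$ as their product, the scalar $\omega$. It commutes with $s_x$ and therefore lies in $T_x$, but it acts on $M$ as $\omega^2\neq1$. Thus $T_x$ fixes no non-zero vector of $M$. In particular, $m_x=0$ for every $m\in M^x_1$, and $\Hom_A(A,M)=0$ by Theorem~\ref{thm:hom}.
\end{example}

\small
\begin{thebibliography}{DPSV20}

\bibitem[DMR17]{DMR17}
T.~De Medts and F.~Rehren.
Jordan algebras and 3-transposition groups.
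\emph{J. Algebra} 478 (2017), 318--340. arXiv:1502.05657.

\bibitem[DMVC]{DMVC}
T.~De Medts and M.~Van Couwenberghe.
Modules over axial algebras.
arXiv:1704.06111, 2017.

\bibitem[DPSV20]{DPSV20}
T.~De Medts, S.~F. Peacock, S.~Shpectorov and M.~Van Couwenberghe.
Decomposition algebras and axial algebras.
\emph{J. Algebra} 556 (2020), 287--314. arXiv:1905.03481.

\bibitem[HRS15]{HRS15}
J.~I. Hall, F.~Rehren and S.~Shpectorov.
Primitive axial algebras of Jordan type.
\emph{J. Algebra} 437 (2015), 79--115. arXiv:1403.1898.

\bibitem[Jac68]{Jac68}
N.~Jacobson.
\emph{Structure and representations of Jordan algebras}.
Amer. Math. Soc. Colloq. Publ. 39, 1968.

\bibitem[Miy96]{Miy96}
M.~Miyamoto.
Griess algebras and conformal vectors in vertex operator algebras.
\emph{J. Algebra} 179 (1996), 523--548.

\bibitem[Reh15]{Reh15}
F.~Rehren.
\emph{Axial algebras}.
PhD thesis, University of Birmingham, 2015.

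\end{thebibliography}

\end{document}
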